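\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\oo}{\mathcal O}
\newcommand{\kk}{\mathcal K}
\newcommand{\mm}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\A}{\mathscr A}
\newcommand{\dd}{\mathscr D}
\newcommand{\g}{\mathfrak g}
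\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\xx}{\mathfrak X}
\newcommand{\xn}{\mathfrak X_{\mathrm{norm}}}
\newcommand{\zz}{\mathfrak Z}
\newcommand{\cc}{\mathfrak C}
\newcommand{\tx}{\widetilde{\mathfrak X}}
\newcommand{\ty}{\widetilde Y}
\newcommand{\git}{/\!/}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Isospectral conormal varieties and symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg identified the Hodge associated graded of the Harish-Chandra module with the structure sheaf of the normalized isospectral commuting variety, and deduced that this variety is Gorenstein. We extend his theorem from the Springer resolution to other symplectic resolutions. Let $Y$ be the affinized universal Poisson deformation of any conical symplectic resolution and let $\xx$ be its conormal variety. We show that the Hodge associated graded of the intersection cohomology module of $Y$ is the structure sheaf of a Gorenstein variety $\zz$ which is finite and birational over $\xx$. We find the smooth locus of $\zz$, and prove that the normalization of $\xx$ is Gorenstein if and only if it equals $\zz$.

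It follows that Ginzburg's theorem holds word for word for $T^*(G/P)$, for all simple groups $G$ and all parabolic subgroups $P$, with exactly two exceptions, both in type $E_8$. It holds for all smooth hypertoric varieties. It holds for all Nakajima varieties of a connected quiver if and only if the quiver is of finite or affine type.
\end{abstract}
\maketitle

\section{The isospectral conormal variety}

\subsection{Reminder on the isospectral commuting variety}
We work over $\C$, and `Gorenstein' includes `Cohen--Macaulay'. The \emph{conormal variety} of an irreducible subvariety of a vector space is the closure of the conormal bundle of its smooth locus.

Fix a connected reductive group $G$, its Lie algebra $\g$ and a Cartan subalgebra $\ft$. An invariant form identifies $\g^*$ with $\g$. The Grothendieck--Springer variety $\widetilde\g$ maps onto $\g\times_{\g\git G}\ft\subset\g\times\ft$. Up to a sign in the last coordinate, the conormal variety $\xx$ of this image is the \emph{isospectral commuting variety}, whose points are commuting pairs in $\g$ together with a choice of joint spectrum in $\ft\times\ft$, see \cite[\S1.2]{Gi1}. By Hotta and Kashiwara \cite{HK}, the $\dd$-module direct image of $\oo_{\widetilde\g}$ is the Harish-Chandra module $\mm$. Write $\gr$ for the associated graded with respect to the Hodge filtration, and $\xn$ for the normalization of $\xx$.

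\begin{thm}[{Ginzburg \cite[\S\S1.6, 2.4]{Gi1}, \cite{Gi2}}]\label{ginz}
One has $\gr\mm\cong\oo_{\xn}$. The variety $\xn$ is Gorenstein and its canonical sheaf is trivial.
\end{thm}

The Gorenstein property had been conjectured by Haiman \cite[Conjecture 7.2.3]{Ha}. It implies that the normalized commuting scheme is Cohen--Macaulay. Sempliner and Yang \cite{SY} have since shown that the commuting scheme itself is normal and Cohen--Macaulay.

We go in a different direction. For semisimple $\g$, the map $\widetilde\g\to\ft$ is the universal Poisson deformation of the Springer resolution, and both assertions of Theorem \ref{ginz} make sense for every symplectic resolution. Our aim is to decide when they are true.

\subsection{Crepant families}\label{families}
Let $V$ and $H$ be finite dimensional vector spaces. Put $d=\dim V+\dim H$.

\begin{defn}
A \emph{crepant family} is a smooth irreducible variety $\ty$ with trivial canonical bundle, together with a projective morphism $f=\mu\times\nu:\ty\to V\times H$, such that $\nu$ is smooth and $f$ is a closed embedding over a dense open subset $H^\circ\subset H$.

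The family is \emph{symplectic} if it carries a relative symplectic form over $H$ whose Poisson bracket preserves the subalgebra $f^*\C[V\times H]\subset\C[\ty]$.
\end{defn}

Put $Y=f(\ty)$. For $h\in H$, let $\mu_h:\ty_h\to V$ be the restriction of $\mu$ to $\ty_h=\nu^{-1}(h)$, and let $Y_h$ be its image. From now on, $\xx\subset T^*(V\times H)$ denotes the conormal variety of $Y$, to be called the \emph{isospectral conormal variety}, and $\mm$ denotes the intersection cohomology Hodge module of $Y$. The part $\xx^\circ$ of $\xx$ over $H^\circ$ is the conormal bundle of a smooth variety $Y^\circ$.

Here are three classes of symplectic families.

\smallskip
(a) \emph{Universal Poisson deformations.} By Namikawa \cite{Nam1,Nam2}, a projective conical symplectic resolution $\ty_0$ has a universal Poisson deformation $\ty\to H=H^2(\ty_0,\C)$. The map $\ty\to\Spec\C[\ty]$ is projective, and it is an isomorphism away from finitely many hyperplanes in $H$. We let $\mu$ be given by any finite set of generators of $\C[\ty]$.

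\smallskip
(b) \emph{Parabolic subgroups.} Let $P\subset G$ be a parabolic subgroup with Levi factor $L$. Write $\fp=\fl\oplus\fu$, let $\fz$ be the center of $\fl$, and put $\fr=\fz\oplus\fu$. Take
\[
\ty=G\times_P\fr,\qquad V=\g,\qquad H=\fz,\qquad f(g,x)=(\Ad g(x),\ x\bmod\fu).
\]
The fibers $\ty_h$ are the twisted cotangent bundles of $G/P$, the map $\mu$ is the moment map, and $H^\circ=\{h\in\fz\mid\g_h=\fl\}$. A Borel subgroup gives the setting of Theorem \ref{ginz}.

\smallskip
(c) \emph{Hypertoric and quiver varieties.} Let $U$ be a representation of a torus $\Gamma$, or the space of framed representations of a quiver $Q$, of dimension $\mathbf v$ and framing $\mathbf w\neq0$, with $\Gamma=\prod GL(\mathbf v_i)$. Let $\mathbf m$ be the moment map of $T^*U$, and put $H=((\operatorname{Lie}\Gamma)^*)^\Gamma$. Fix a generic character $\theta$. We assume that the $\theta$-stable locus of $\mathbf m^{-1}(H)$ is nonempty and, in the torus case, that $\Gamma$ acts freely on it. Take $\ty=\mathbf m^{-1}(H)\git_\theta\Gamma$, and let $\mu$ be given by generators of $\C[T^*U]^\Gamma$. For general $h$ all stabilizers on $\mathbf m^{-1}(h)$ are finite, so the quotient does not depend on $\theta$; this provides $H^\circ$. See \cite{HS,Nak} for these varieties, and \cite{CB1} for the connectedness of quiver varieties.

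\subsection{A DG algebra}\label{dg}
Let $\phi:W\to A$ be a morphism from a smooth variety to a vector space. The pull-back of the cotangent bundle of $W$ to $W\times A^*$ has a section
\[
\sigma(q,\lambda)=d_q(\lambda\circ\phi).
\]
Let $\A(\phi)$ be its Koszul complex: the pull-back of $\wedge^k\TT_W$ is placed in degree $-k$, and the differential is contraction with $\sigma$. This is a sheaf of graded commutative DG algebras on $W\times A^*$.

For a crepant family we put $E=\ty\times V^*\times H^*$ and $\A=\A(f)$. Let $\tx\subset E$ be the zero scheme of $\sigma$, and let $\pi:\tx\to T^*(V\times H)$ be the restriction of the projective morphism $f\times\mathrm{Id}$. Put
\[
R=\HH^0(E,\A),\qquad \zz=\Spec R.
\]
The augmentation $\A\to\oo_{\tx}$ induces a morphism $\rho:\tx\to\zz$ through which $\pi$ factors. We call a point of $\tx$ \emph{nondegenerate} if $\sigma$ is transverse to the zero section at that point, and \emph{degenerate} otherwise.

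\subsection{Main results}
The first theorem needs no hypothesis on the family.

\begin{thm}\label{thmA}
For every crepant family the following hold.

\textup{(i)} One has $\HH^j(E,\A)=0$ for $j\ne0$, and $\gr\mm\cong\oo_\zz$.

\textup{(ii)} The scheme $\zz$ is an irreducible Gorenstein variety with trivial canonical sheaf. It is finite and birational over $\xx$.

\textup{(iii)} The map $\zz\to H$ is flat. For each $h$, the direct image $\int_{\mu_h}\oo_{\ty_h}$ is a single Hodge module $\mm_h$, and $\gr\mm_h$ is the structure sheaf of the Gorenstein scheme $\zz_h$.
\end{thm}

Thus the question is whether $\zz$ is normal. The second theorem answers it, and shows that the two assertions of Theorem \ref{ginz} stand or fall together.

\begin{thm}\label{thmB}
\textup{(i)} The preimage under $\rho$ of the smooth locus of $\zz$ is the set of nondegenerate points, and $\rho$ maps this set isomorphically onto the smooth locus.

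\textup{(ii)} The following conditions are equivalent:
\begin{enumerate}
\item $\gr\mm\cong\oo_{\xn}$;
\item $\xn$ is Gorenstein with trivial canonical sheaf;
\item the canonical divisor of $\xn$ is $\mathbb Q$-Cartier;
\item the image of the set of degenerate points has codimension at least $2$ in $\xx$.
\end{enumerate}
\end{thm}

We say that the family has \emph{property} (G) if these conditions hold. Call a Levi subalgebra $\fl$ \emph{exceptional} if its intersection with some simple ideal of $\g$ of type $E_8$ has type $A_4+A_3$ or $A_4+A_2+A_1$.

\begin{thm}\label{thmC}
The family $G\times_P\fr$ has property \textup{(G)} if and only if $\fl$ is not exceptional. In that case the smooth locus of $\xn$ is isomorphic to
\[
G\times_P\{(x,y)\in\fr\times\fp\ \mid\ [x,y]=0,\ \ [x,\fp]+[y,\fr]=\fu\}.
\]
\end{thm}

The case of a Borel subgroup recovers Theorem \ref{ginz}, which is not used in the proof, and adds a description of the whole smooth locus.

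\begin{thm}\label{thmD}
\textup{(i)} Every hypertoric family has property \textup{(G)}.

\textup{(ii)} Let $Q$ be a connected quiver. The families attached to $Q$ have property \textup{(G)} for all $\mathbf v,\mathbf w,\theta$ if and only if $Q$ is Dynkin or extended Dynkin, the Jordan quiver included.
\end{thm}

For instance, (G) holds for the Hilbert schemes of points on $\C^2$ and on the minimal resolutions of Kleinian singularities.

The sets $\Ad G(\fr)$ are the closures of the Dixmier sheets of $\g$, that is, of the sheets which contain semisimple elements. The next result extends Richardson's irreducibility theorem \cite{Ri2}, and Ginzburg's theorem on the normalized commuting variety, from the regular sheet to these sheets.

\begin{cor}\label{sheets}
For every $P$, the variety $\cc_P=\{(x,y)\in\Ad G(\fr)\times\g\mid[x,y]=0\}$ is irreducible, of dimension $\dim\g+\dim\fz$. Its normalization is the quotient of $\xn$ by $N_G(L)/L$, and it is Cohen--Macaulay if $\fl$ is not exceptional.
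\end{cor}

In \S\ref{haiman} we also show that, outside type $A$, the normalization in Theorem \ref{ginz} is never an isomorphism.

\begin{rem}
The idea of combining Saito's strictness theorem with a self-dual Koszul algebra is taken from \cite{Gi1}, where the DG formulation is credited to Arinkin. There, the vanishing of cohomology comes from \cite{HK}, irreducibility comes from \cite{Ri2}, and normality is proved with regular elements and the symmetry exchanging the two members of a commuting pair. These tools are not available for other families. They are replaced here by Lemma \ref{dim} and by \S\S\ref{smoothsec}--\ref{symplsec}.

When (G) fails, $\xn$ is not Gorenstein. We do not know whether it is still Cohen--Macaulay, even in the two cases of type $E_8$.
\end{rem}

\section{The Hodge module of a crepant family}

\subsection{Filtered direct images}
The following is all that the proof of Theorem \ref{thmA} needs from Hodge theory. We identify coherent sheaves on an affine variety with their modules of sections.

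\begin{prop}[\cite{La,Sa}]\label{saito}
Let $\phi:W\to A$ be a projective morphism from a smooth variety with trivial canonical bundle to a vector space. Then there are isomorphisms of $\C[T^*A]$-modules
\[
\HH^j(W\times A^*,\A(\phi))\cong\gr\mathscr H^j\textstyle\int_\phi\oo_W .
\]
Each of these modules is either zero or Cohen--Macaulay of pure dimension $\dim A$.
\end{prop}

\begin{proof}
Trivialize the canonical bundles. The direct image is then $R\phi_*$ of the filtered Spencer complex with terms $\wedge^k\TT_W\otimes\phi^*\dd_A$, whose associated graded is $\A(\phi)$. By \cite[Th\'eor\`eme 5.3.1]{Sa}, the direct image is strict and its cohomology modules are Hodge modules. Strictness says that $\gr$ commutes with $\mathscr H^j$. The associated graded of a Hodge module is Cohen--Macaulay with Lagrangian support, see \cite[\S5.1]{Sa}.
\end{proof}

\subsection{A dimension estimate}
Write points of $E$ as $(q,\xi,\tau)$. Since $\nu$ is smooth, the equation $\sigma=0$ says that $q$ is a critical point of $\xi\circ\mu_h$, where $h=\nu(q)$, and it expresses $\tau$ as a regular function of $(q,\xi)$. In particular, $\tx\to\ty\times V^*$ is a closed embedding. Let $\cc\subset T^*V\times H$ be the image of $\tx$. It is a closed subset.

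\begin{lem}\label{dim}
The map $\pi(\tx)\to\cc$ is finite, and every fiber $\cc_h$ of $\cc\to H$ has dimension at most $\dim V$.
\end{lem}

\begin{proof}
The map $\tx\to\cc$ is proper. Hence $\pi(\tx)\to\cc$ is proper and affine, so it is finite. The pull-back of the Liouville form of $T^*V$ to $\ty_h\times V^*$ takes the value $d_q(\xi\circ\mu_h)$ at $(q,\xi)$, so it vanishes at all points of $\tx_h$. By generic smoothness, the Liouville form vanishes on a dense open subset of each component of $\cc_h$. Thus $\cc_h$ is isotropic.
\end{proof}

The lemma is a form of the known principle that a family without vanishing cycles has no vertical characteristic components, cf.\ \cite{BMM}.

\subsection{Proof of Theorem \ref{thmA}}\label{pfA}
The module $\HH^j(E,\A)$ is supported on $\pi(\tx)$. By Proposition \ref{saito}, all its associated primes have dimension $d$. By Lemma \ref{dim}, the part of $\pi(\tx)$ over $H\smallsetminus H^\circ$ has dimension less than $d$. Therefore $\HH^j(E,\A)$ embeds into its restriction over $H^\circ$.

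Over $H^\circ$, the map $f$ is a closed embedding. There $\sigma$ is transverse to the zero section, $\pi$ identifies $\tx$ with $\xx^\circ$, and $\A$ is a resolution of $\oo_{\xx^\circ}$. It follows that $\HH^j(E,\A)=0$ for $j\neq0$, and that $R$ is a subalgebra of $\C[\xx^\circ]$. It is finite over $\C[T^*(V\times H)]$ because $f$ is proper. Hence
\begin{equation}\label{between}
\C[\xx]\subset R\subset\C[\xn].
\end{equation}
Since $\pi$ factors through $\zz$, we also get $\pi(\tx)=\xx$.

By Proposition \ref{saito}, $\int_f\oo_{\ty}$ is a single Hodge module with associated graded $R$. Its characteristic cycle is $[\xx]$, so it is a simple $\dd$-module. It agrees with $\mm$ over $H^\circ$, so it is $\mm$. This proves (i), and shows that $\zz$ is Cohen--Macaulay.

Put $n=\dim\ty$. Fix a volume form $\omega$ on $\ty$ and a constant volume form $d\lambda$ on $V^*\times H^*$. They trivialize $\A^{-n}$ and the canonical sheaf $\kk_E$, so the product in $\A$ gives an isomorphism
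\[
\mathscr Hom(\A,\kk_E[n+d])\cong\A[d].
\]
Grothendieck duality for $f\times\mathrm{Id}$ turns this into an isomorphism between the dualizing complex of $R$ and $R[d]$. The isomorphism is $\C[\xx]$-linear, and therefore $R$-linear by \eqref{between}. So $\kk_\zz$ is free, with a generator $\Omega$. This proves (ii).

We will need the value of $\Omega$ on $\xx^\circ$. Duality is local on the base, and for a transverse section the isomorphism above is the adjunction formula. Write $\sigma=(\sigma_1,\dots,\sigma_n)$ in a local frame of $\TT^*_{\ty}$ with determinant $\omega$. After rescaling $\Omega$ by a constant, we have
\begin{equation}\label{Omega}
\Omega\wedge d\sigma_1\wedge\dots\wedge d\sigma_n=\omega\wedge d\lambda\qquad\text{along }\xx^\circ\subset E.
\end{equation}

The variety $\zz$ is Cohen--Macaulay, and its fibers over $H$ have dimension at most $\dim\zz-\dim H$. So it is flat over $H$, with Gorenstein fibers. The terms of $\A$ are flat over $H$ as well. By base change, the hypercohomology of the restriction of $\A$ to $\ty_h\times V^*\times H^*$ is $\C[\zz_h]$, placed in degree $0$. Locally on $\ty_h$, this restriction is the tensor product of $\A(\mu_h)$ with the Koszul complex of the equations that express $\tau$ through $(q,\xi)$. Hence the inclusion of $\A(\mu_h)$ into its direct image along $H^*$ is a quasi-isomorphism. Now (iii) follows from Proposition \ref{saito} applied to $\mu_h$.\qed

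\begin{cor}\label{immersion}
The map $\mu_h$ is generically finite onto its image on each component of $\ty_h$. The map $f$ is unramified outside a closed subset of codimension at least $2$ in $\ty$.
\end{cor}

\begin{proof}
If the general fiber on some component had dimension $k>0$, its top cohomology would give $\mathscr H^k\int_{\mu_h}\oo\ne0$. So $\mu_h$ is generically unramified. Thus the ramification locus of $f$ lies over $H\smallsetminus H^\circ$ and is nowhere dense in each fiber of $\nu$.
\end{proof}

\section{The smooth locus}\label{smoothsec}

\subsection{Nondegenerate points}
Let $a=(q,\lambda)\in\tx$. The differential of $\sigma$ at $a$ is the map $(w,\lambda')\mapsto\Hess_q(\lambda\circ f)(w,-)+\lambda'\circ d_qf$. The Hessian is symmetric, so the annihilator of the image of this map is
\begin{equation}\label{kappa}
\kappa(a)=\{w\in T_q\ty\ \mid\ d_qf(w)=0,\ \ \Hess_q(\lambda\circ f)(w,-)=0\}.
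\end{equation}
This is also the tangent space at $a$ to the fiber of $\pi$. We conclude that \emph{$a$ is nondegenerate if and only if it is a reduced isolated point of its $\pi$-fiber}. This computation is familiar from the theory of phase functions \cite{Ho}.

\subsection{Proof of Theorem \ref{thmB}(i)}
Let $a$ be nondegenerate, and let $S$ be the completed local ring of $T^*(V\times H)$ at $\pi(a)$. Since $\pi$ is proper and $a$ is isolated in its fiber, the base change $\tx_S$ is a disjoint union of $\Spec\widehat\oo_{\tx,a}$ and another closed subscheme of $E_S$. The complements of these two closed sets cover $E_S$, and $\A$ is acyclic on their intersection. Near the first set, $\A$ is a resolution of its structure sheaf. So flat base change and the Mayer--Vietoris sequence give a product decomposition of rings
\[
R\otimes_{\C[T^*(V\times H)]}S\cong\widehat\oo_{\tx,a}\times R',
\]
compatible with the decomposition of $\tx_S$. It follows that $\rho$ is \'etale at $a$, that $\zz$ is smooth at $\rho(a)$, and that $a$ is the only point over $\rho(a)$.

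It remains to find a nondegenerate point over a given smooth point $z\in\zz$. As $\rho$ is proper, there is a point $a$ over $z$ which lies in the closure of $\xx^\circ$ in $\tx$. Choose local coordinates $u_1,\dots,u_d$ at $z$, and extend the functions $\rho^*u_i$ to functions $\widetilde u_i$ on a neighborhood of $a$ in $E$. Consider the regular function
\[
J=\frac{d\widetilde u_1\wedge\dots\wedge d\widetilde u_d\wedge d\sigma_1\wedge\dots\wedge d\sigma_n}{\omega\wedge d\lambda}.
\]
By \eqref{Omega}, it agrees on $\xx^\circ$ with the pull-back of $du_1\wedge\dots\wedge du_d/\Omega$. The latter function is a unit at $z$, because $\Omega$ generates $\kk_\zz$. By continuity, $J(a)\neq0$. So the $d\sigma_j$ are linearly independent at $a$.\qed

\subsection{Proof of Theorem \ref{thmB}(ii)}
Put $\bar R=\C[\xn]$. If $R\cong\bar R$ as $\C[\xx]$-modules, then $R$ is stable under multiplication by $\bar R$, and so $R=\bar R$. Thus (1) says that $\zz$ is normal. By part (i) and Serre's criterion, this is equivalent to (4). By Theorem \ref{thmA} it implies (2), and (2) implies (3).

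Suppose that $\zz$ is not normal. We show that (3) fails. The canonical module of $\bar R$ is $\Hom_R(\bar R,R)$, the conductor. It is a proper reflexive ideal of $\bar R$. Hence it is the ideal of a nonzero effective Weil divisor $D$, and $-D$ is a canonical divisor. The support of $D$ is the preimage of the non-normal locus of $\zz$.

Dilations of the cotangent fibers give $R$ and $\bar R$ nonnegative gradings, and they preserve $D$. Therefore $D$ meets the fixed locus $\Spec\bar R_0$. An element of $\bar R_0$ is a function on $Y^\circ$ which is integral over $\C[Y]$, so it is regular on $\ty$. We obtain a morphism
\[
\iota:\ty\to\Spec\bar R_0\subset\xn
\]
which lifts the map $q\mapsto\rho(q,0)$. Its image is all of $\Spec\bar R_0$, since it is proper and dominant. Hence $\iota^{-1}(D)$ is nonempty.

If $f$ is unramified at $q$, then $(q,0)$ is nondegenerate by \eqref{kappa}. So $\zz$ is smooth at $\rho(q,0)$, and $\iota(q)\notin D$. By Corollary \ref{immersion}, the nonempty set $\iota^{-1}(D)$ has codimension at least $2$ in $\ty$. It cannot be locally the zero set of a single function. So no positive multiple of $D$ is Cartier.\qed

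\section{Symplectic geometry interpretation}\label{symplsec}

Throughout this section the family is symplectic. Then $\C[Y_h]$ is a Poisson subalgebra of $\C[\ty_h]$. For $p\in Y_h$, we put $\Phi_p=\mu_h^{-1}(p)$, and we write $I_p\subset\C[Y_h]$ for the maximal ideal.

\subsection{An analogue of the commuting variety}

\begin{prop}\label{poisson}
The fiber of $\cc_h$ over a point $p\in Y_h$ is the vector space
\[
\cc_{h,p}=\{\xi\in V^*\mid\{\xi,\eta\}(p)=0\ \text{ for all }\eta\in V^*\}.
\]
The variety $\cc$ is irreducible, and $\xx\to\cc$ is finite and surjective.
\end{prop}

\begin{proof}
The second sentence follows from Lemma \ref{dim} and the equality $\pi(\tx)=\xx$.

Let $v$ be the Hamiltonian vector field of $\xi\circ\mu_h$. We must show that $v$ has a zero on $\Phi_p$ if and only if it preserves $I_p$. One direction is clear. Assume that $v$ preserves $I_p$, so that it is tangent to the scheme $\Phi_p$. By Corollary \ref{immersion} and the Grauert--Riemenschneider theorem, $H^1(\ty_h,\oo)=0$. The Atiyah sequence then shows that $v$ lifts to a $\mu_h$-ample line bundle. So $\Phi_p$ has a projective embedding in which $v$ is the restriction of a linear vector field. Borel's fixed point theorem provides a zero.
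\end{proof}

\subsection{Good and bad points}
Let $\ell$ be a germ of a holomorphic function on $V$ at $p\in Y_h$. Let $\Crit(\ell)$ be the set of those critical points of $\ell\circ\mu_h$ that lie in $\Phi_p$. For $q\in\Crit(\ell)$, put
\[
\kappa(\ell,q)=\{w\in T_q\ty_h\ \mid\ d_q\mu_h(w)=0,\ \ \Hess_q(\ell\circ\mu_h)(w,-)=0\}.
\]
Both $\Crit(\ell)$ and $\kappa(\ell,q)$ depend only on $\xi=d_p\ell$. If $a\in\tx$ is the point over $(q,\xi)$, then $\kappa(a)\subset\kappa(\ell,q)$.

\begin{defn}
The point $p$ is \emph{good} if there is a germ $\ell$ such that $\Crit(\ell)$ is nonempty and $\kappa(\ell,q)=0$ for all $q\in\Crit(\ell)$. It is \emph{bad} if every nonempty set $\Crit(\ell)$ is infinite.
\end{defn}

These properties depend only on the analytic germ of the map $\ty_h\to Y_h$ over $p$. We do not claim that every point has one of them.

\begin{lem}\label{test}
\textup{(i)} Suppose that all points of $Y_h$ are good, for every $h$ outside a closed subset of codimension at least $2$ in $H$. Then \textup{(G)} holds.

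\textup{(ii)} Suppose that $Y_h$ has a bad point, for every $h$ in a dense open subset of a hyperplane in $H$. Then \textup{(G)} fails.
\end{lem}

\begin{proof}
Let $B\subset\cc$ be the image of the set of degenerate points. It is closed and lies over $H\smallsetminus H^\circ$. Property (G) says that $\dim B\le d-2$. By Lemma \ref{dim}, one always has $\dim B_h\le\dim V$.

If $p$ is good, then $B_h$ meets the vector space $\cc_{h,p}$ in a proper closed subset. If all points of $Y_h$ are good, it follows that $\dim B_h\le\dim V-1$. This gives (i).

Let $p$ be bad and let $\xi\in\cc_{h,p}$. Then $\Crit(\xi)$ contains an irreducible complete curve. The coordinate $\tau$ is constant on this curve, so the curve is contracted by $\pi$ and consists of degenerate points. Hence $\cc_{h,p}\subset B_h$. Hamiltonian flows on $Y_h$ lift to $\ty_h$, and $\mu_h$ is proper. So the nearby points $p'$ of the symplectic leaf through $p$ are bad as well. The spaces $\cc_{h,p'}$ form the conormal bundle of the leaf. Thus $\dim B_h=\dim V$, which gives (ii).
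\end{proof}

\subsection{Torus actions}

\begin{lem}\label{torus}
Let a torus $T$ act on $\ty_h$ with an invariant moment map whose components lie in $\C[Y_h]$. Let $p\in Y_h$ be a fixed point of the induced action.

\textup{(i)} If $\ty_h^T$ is finite, then $p$ is good.

\textup{(ii)} If the variety $\Phi_p^T$ has an irreducible component $C\cong\mathbb P^1$ that meets the other components in at least three points, then $p$ is bad.
\end{lem}

\begin{proof}
(i) Let $\ell$ be a general component of the moment map. Its critical points are the fixed points. Its Hessian at each of them is nondegenerate, since the tangent weights are nonzero. The set $\Phi_p^T$ is nonempty by Borel's theorem.

(ii) Consider the finite dimensional Lie algebra
\[
\fc=\{\ell\in I_p\mid\{\ell,I_p\}\subset I_p\}/I_p^2 .
\]
It contains the differential of every germ $\ell$ for which $\Crit(\ell)$ is nonempty. Let $\Sigma\subset\fc$ be the set of $\xi$ such that $\Crit(\xi)$ is infinite. It is Zariski closed, by semicontinuity of the fiber dimension of a proper map. We must show that $\Sigma=\fc$.

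An element of $\fc^T$ is represented by a $T$-invariant function $\ell$. The Hamiltonian flow of $\ell$ preserves $\Phi_p^T$ and each of its irreducible components. So it fixes three points of $C$, and hence all of $C$. Thus $\fc^T\subset\Sigma$.

Next, take any $b\in\fc$. The Hamiltonian vector field of a representative of $b$ is tangent to the compact set $\Phi_p$. Its time-one flow is therefore an automorphism of the germ of $\ty_h\to Y_h$ over $p$. This automorphism acts on $\fc$ by $\exp(\ad b)$, which must preserve $\Sigma$.

So $\Sigma$ contains the image of the map $\fc\times\fc^T\to\fc$, $(b,\xi)\mapsto\exp(\ad b)\xi$. Let $\eta\in\fc^T$ be the differential of a general component of the moment map. The operator $\ad\eta$ is semisimple with kernel $\fc^T$, so $[\fc,\eta]+\fc^T=\fc$. Hence the map is a submersion at $(0,\eta)$, and $\Sigma=\fc$.
\end{proof}

\section{Parabolic subgroups}

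\subsection{The scheme $\tx$}\label{coords}
Consider the family $G\times_P\fr$. Its tangent space at $(1,x)$ is spanned by the images of $\g$ and of $\fr$. So the equation $\sigma=0$ at $((1,x),y,\tau)$ reads
\[
[x,y]=0,\qquad y+\tau\in\fr^\perp=[\fp,\fp].
\]
Hence $\tx=G\times_P\{(x,y)\in\fr\times\fp\mid[x,y]=0\}$. At the point $a$ represented by $(x,y)$, we find
\[
\kappa(a)=\{w\in\g/\fp\mid[w,x]\in\fu,\ [w,y]\in[\fp,\fp]\}.
\]
This is the annihilator of $[x,\fp]+[y,\fr]$ in $\g/\fp=\fu^*$. So the last assertion of Theorem \ref{thmC} follows from the first one and Theorem \ref{thmB}(i).

In the same way, for $q=(1,x)$ and the linear function $y$, we have
\begin{equation}\label{kappaP}
\kappa(y,q)=\{w\in\g/\fp\mid[w,x]\in\fu,\ [w,y]\in\fp\}.
\end{equation}
Finally, Proposition \ref{poisson} says that $\cc_{h,x}=\g_x$ for $x\in Y_h=\Ad G(h+\fu)$.

\subsection{The non-exceptional case}
Recall that a nilpotent element of a reductive Lie algebra is \emph{distinguished} if every semisimple element that commutes with it is central. The next lemma is proved in \S\ref{technical}.

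\begin{lem}\label{dist}
Let $\fq$ be a parabolic subalgebra of a reductive Lie algebra $\fk$. Suppose that its nilradical $\fn$ has nilpotency class at most $4$. If $e\in\fn$ is distinguished in $\fk$, then $[\fq,e]=\fn$.
\end{lem}

Assume that $\fl$ is not exceptional. For $h\in\fz$ outside a finite union of subspaces of codimension at least $2$, the subalgebra $\fp\cap\g_h$ is either all of $\g_h$ or a maximal parabolic subalgebra of $\g_h$. In the second case, the nilpotency class of $\fu\cap\g_h$ is the coefficient of the omitted simple root in the highest root of a simple factor of $\g_h$. The only such coefficients that exceed $4$ are the coefficients $5$ and $6$ in type $E_8$, and they give the exceptional Levi subalgebras. Hence $\fu\cap\g_h$ has class at most $4$. By Lemma \ref{test}(i), it suffices to show that for such $h$ every $x\in Y_h$ is good.

Write $x=x_s+x_n$ for the Jordan decomposition. Let $\mathfrak s$ be the Lie algebra of a maximal torus of the stabilizer $G_x$; it contains $x_s$. Take a general $y\in\mathfrak s$, so that $\fk=\g_y$ is the centralizer of $\mathfrak s$. Then $x_s$ is central in $\fk$, and $x_n$ is distinguished in $\fk$ by the maximality of $\mathfrak s$.

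The set $\Crit(y)$ is nonempty, since $y\in\g_x$. Let $q\in\Crit(y)$. After conjugating, we may assume that $q=(1,x)$, with $x_s=h$, $x_n\in\fu$ and $y\in\fp$. Since $y$ is semisimple, $\fq=\fp\cap\fk$ is a parabolic subalgebra of $\fk$ with nilradical $\fn=\fu\cap\fk$. We have $x_n\in\fn\subset\fu\cap\g_h$. So Lemma \ref{dist} gives $[\fq,x_n]=\fn$.

Take an element of the space \eqref{kappaP}. As $y$ is semisimple, the condition $[w,y]\in\fp$ allows us to represent it by some $w\in\fk$. Then $[w,x_n]=[w,x]\in\fn$, so $w$ is orthogonal to $[\fq,x_n]=\fn$. Hence $w\in\fq\subset\fp$. Thus $\kappa(y,q)=0$, and $x$ is good.

\subsection{The exceptional case}
We use the notation of \cite[Planche VII]{Bou} for the relevant ideal of type $E_8$. The parabolic subalgebras of types $A_4+A_2+A_1$ and $A_4+A_3$ are defined, respectively, by the fundamental weights
\[
\varpi_4=(0,0,1,1,1,1,1,5),\qquad\varpi_5=(0,0,0,1,1,1,1,4).
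\]
Consider the roots
\begin{align*}
\beta_0&=\eps_4-\eps_1,&\beta_2&=\tfrac12(1,1,-1,-1,-1,1,-1,1),\\
\beta_1&=\eps_1+\eps_5,&\beta_3&=\tfrac12(1,-1,1,-1,-1,-1,1,1).
\end{align*}
The roots $\beta_1,\beta_2,\beta_3$ are mutually orthogonal, and each has scalar product $-1$ with $\beta_0$. So the four roots form a base of a subsystem of type $D_4$. No simply laced system of rank $4$ is larger, so this is the root system of a Levi subgroup $K\subset G$. The values of $\varpi_4$ on $\beta_0,\dots,\beta_3$ are $1,1,1,2$, and those of $\varpi_5$ are $1,1,1,1$. In both cases they are positive, so $K\cap P$ is a Borel subgroup of $K$.

Let $T$ be the connected center of $K$, and let $e$ be a subregular nilpotent element of $\operatorname{Lie}K$. Let $h\in\fz$ have zero component in the ideal of type $E_8$. Such $h$ form a hyperplane, and they are fixed by $K$. The point $p=h+e$ belongs to $Y_h$ and is fixed by $T$.

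The flag variety $K/(K\cap P)$ is a connected component of $(G/P)^T$. It meets $\Phi_p\subset G/P$ in the Springer fiber of $e$ for the group $K$. This Springer fiber consists of four projective lines arranged as in the diagram $D_4$, see \cite[\S6.3]{Sl}. Its central line meets the others in three points. By Lemma \ref{torus}(ii) the point $p$ is bad, and by Lemma \ref{test}(ii) property (G) fails. Theorem \ref{thmC} is proved.\qed

\begin{rem}
The same classification holds if $\mu$ is given by generators of the whole algebra $\C[\ty]$, as in \S\ref{families}(a). Indeed, the spaces $\kappa(y,q)$ can only shrink. The fibers $\Phi_p$ are replaced by their connected components, each of which contains a zero of the vector field $y$. Lemma \ref{torus}(ii) applies as before. So the literal extension of Theorem \ref{ginz} to all universal Poisson deformations is false.
\end{rem}

\subsection{Proof of Corollary \ref{sheets}}
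The projection $Y\to\Ad G(\fr)$ is finite and surjective, because $\fz\to\g\git G$ is finite. By Proposition \ref{poisson}, the map $\xx\to\cc_P$ is then finite and surjective. This gives the irreducibility and the dimension.

The group $W_L=N_G(L)/L$ acts on $\g\times\fz$ through the second factor. It preserves $Y^\circ=\{(\Ad g(h),h)\mid g\in G,\ h\in H^\circ\}$, and hence it acts on $\xx$. The elements of $\fz$ that are conjugate to a given $h\in H^\circ$ form one $W_L$-orbit. So the general fiber of $\xx\to\cc_P$ is one orbit, and $\xn/W_L\to\cc_P$ is finite and birational. A quotient by a finite group preserves normality and the Cohen--Macaulay property.\qed

\subsection{Relation to an example of Haiman}\label{haiman}
Let $P$ be a Borel subgroup. Haiman found that the isospectral commuting variety of $\mathfrak{sp}_6$ is not normal, and there is a similar example in type $E_7$, see \cite[\S7.2]{Ha} and \cite[\S1.7]{Gi2}. Ginzburg raised the question whether the Hodge filtration on $\mm$ is the order filtration defined by its standard generator \cite[\S2.3]{Gi1}. Theorem \ref{thmA}(iii) settles both matters outside type $A$.

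\begin{prop}
If $\g$ has a simple factor not of type $A$, then $\xx$ is not normal, and the two filtrations on the Harish-Chandra module are different.
\end{prop}

\begin{proof}
If either assertion fails, then $R=\gr\mm$ is a cyclic $\C[\xx]$-module, so $R=\C[\xx]$. Hence $R$ is generated over $\C[\g\times\g]$ by $G$-invariant elements. The same is then true of its quotient $\gr\mm_0$.

The Springer module $\mm_0$ is the sum, over the nilpotent orbits $O$, of the Hodge modules $IC(O,\mathcal L_O)$. Here $\mathcal L_O$ is the local system of top cohomology groups of the Springer fibers; it has finite monodromy and a single Hodge type. The irreducible representations of the Weyl group correspond to the pairs formed by an orbit $O$ and an irreducible constituent of $\mathcal L_O$, see \cite{BM}. Outside type $A$ there are more such representations than orbits. So, for some $O$, the sum $\mathcal L$ of the nontrivial isotypic components of $\mathcal L_O$ is nonzero.

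The module $IC(O,\mathcal L)$ is a $G$-stable filtered direct summand of $\mm_0$. Its associated graded is generated by invariants, so its lowest Hodge piece contains a nonzero invariant section. This section is not supported on the boundary of $O$. The orbit has an invariant volume form, so we obtain a nonzero invariant section of the homogeneous vector bundle $\mathcal L\otimes\oo_O$. This is impossible, since $\mathcal L$ has no trivial constituent.
\end{proof}

\section{Hypertoric and quiver varieties}

\subsection{Local models}\label{local}
Consider a family as in \S\ref{families}(c). A point $p\in\mathbf m^{-1}(h)\git\Gamma$ corresponds to a closed orbit. Let $\Gamma'$ be the stabilizer of a point of this orbit, let $U'$ be the symplectic normal space at that point, and let $\mathbf m'$ be the moment map of $\Gamma'$ on $U'$. The symplectic slice theorem \cite{Lo} identifies the analytic germ of $\ty_h\to\mathbf m^{-1}(h)\git\Gamma$ over $p$ with the germ over $0$ of
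\[
(\mathbf m')^{-1}(0)\git_\theta\Gamma'\longrightarrow(\mathbf m')^{-1}(0)\git\Gamma'.
\]
(The slice theorem concerns saturated neighborhoods, so it respects stability by the Hilbert--Mumford criterion.) We call this map the \emph{local model} at $p$.

For quivers the local model is explicit, see \cite[\S4]{CB2}, \cite[\S2]{Nak} and \cite[\S3]{BS}. Let $(-,-)$ be the symmetric Cartan form of $Q$. The point $p$ is a semisimple representation $S_\infty\oplus\bigoplus_iS_i^{\oplus n_i}$. Here $S_\infty$ is the framed summand, of dimension $\mathbf v_\infty$, and the $S_i$ are distinct simple modules over the deformed preprojective algebra of $Q$ with parameter $h$. By \cite[Theorem 1.2]{CB1}, each $\beta_i=\dim S_i$ is a positive root with $h\cdot\beta_i=0$. Up to a factor which is a vector space, the local model is a quiver variety with
\begin{itemize}
\item one vertex for each $i$, of dimension $n_i$, framing $\mathbf w\cdot\beta_i-(\mathbf v_\infty,\beta_i)$ and stability $\theta\cdot\beta_i$;
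\item $1-\frac12(\beta_i,\beta_i)$ loops at the vertex $i$, and $-(\beta_i,\beta_j)\geq0$ edges between distinct vertices $i$ and $j$.
\end{itemize}

\subsection{The cases where (G) holds}
A local model of a smooth hypertoric variety is again smooth hypertoric. The residual Hamiltonian torus has finitely many fixed points on it, see \cite{HS}. So all points are good by Lemma \ref{torus}(i). This proves Theorem \ref{thmD}(i).

Let $Q$ be Dynkin or extended Dynkin. For $h$ outside a finite union of subspaces of codimension $2$, all roots $\beta\le\mathbf v$ with $h\cdot\beta=0$ are proportional. Consider the local model at a point of $Y_h$. If there are no summands $S_i$, it is a vector space.

If the $\beta_i$ are real, they are all equal and $(\beta_i,\beta_j)=2$. So there is just one vertex, and it has no loops. The quiver variety is the cotangent bundle of a Grassmannian, on which a maximal torus of the framing group has finitely many fixed points.

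If the $\beta_i$ are imaginary, then $(\beta_i,\beta_j)=0$ for all $i,j$, and the quiver is a disjoint union of Jordan quivers. On the quiver variety of a Jordan quiver with framing $r$, a maximal torus of $GL_r\times SL_2$ acts in a Hamiltonian way. Its fixed points are indexed by $r$-tuples of partitions of a given total size, so they are finite in number.

On the vector space factor we use any symplectic linear torus action without zero weights. In all cases the components of the moment map are invariant polynomials. So all points of $Y_h$ are good by Lemma \ref{torus}(i), and (G) follows from Lemma \ref{test}(i).

\subsection{Wild quivers}
Let $Q$ be connected, and neither Dynkin nor extended Dynkin. By \cite[Theorem 4.3]{Ka}, there is a vector $\beta$ with positive integer coordinates whose Cartan pairing with every coordinate vector is negative. We may take it indivisible. It lies in the fundamental region, so it is a root, and $k=1-\frac12(\beta,\beta)$ is at least $2$.

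Take $\mathbf v=6\beta$ and any $\mathbf w\ne0$. Let $h$ lie in the dense open subset of the hyperplane $\beta^\perp$ where $h\cdot\gamma\ne0$ for all integer vectors $0<\gamma<\beta$. By \cite[Theorem 1.2]{CB1}, there is a simple module $S$ of dimension $\beta$. Let $p$ be the point given by $S^{\oplus6}$ with zero framing maps. Its local model is the quiver variety with one vertex of dimension $6$, with $k$ loops, and with framing $r=\mathbf w\cdot\beta\ge1$.

Let $T=(\C^\times)^k\times(\C^\times)^r$ act on this model. The first factor scales each loop and its opposite by inverse scalars, and the second is the diagonal torus of the framing group. The action is Hamiltonian, with a moment map given by quadratic invariants. Decomposing a fixed representation into weight spaces shows that the fixed locus is a disjoint union of $r$-fold products of quiver varieties of the lattice graph $\mathbb Z^k$, each with a one-dimensional framing at the origin; cf.\ \cite[\S2.3]{MO}.

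Let $F$ be the component in which the first factor has dimension $2$ at the vertex $\eps_1$ and dimension $1$ at the vertices $0$, $2\eps_1$ and $\eps_1\pm\eps_2$, all other dimensions being zero. These five vertices span the extended diagram $D_4$. The dimension vector is its minimal imaginary root, and the framing is at an extending vertex. So $F$ is the minimal resolution of the Kleinian singularity of type $D_4$.

The set $F\cap\Phi_0$ is complete and stable under dilations, so it lies in the exceptional curve of $F$. Conversely, that curve is complete, connected and stable under dilations, so it lies in $\Phi_0$. Thus $\Phi_0^T$ has a connected component which consists of four lines arranged as in the diagram $D_4$. By Lemma \ref{torus}(ii), the point $p$ is a bad point of $Y_h$. By Lemma \ref{test}(ii), property (G) fails. Theorem \ref{thmD} is proved.\qed

\section{A technical result}\label{technical}

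\subsection{Proof of Lemma \ref{dist}}
We may assume that $\fk$ is simple, with adjoint group $K$. By Richardson's theorem \cite{Ri1}, there is an orbit $O$ of dimension $2\dim\fn$ such that $O\cap\fn$ is dense in $\fn$ and $[\fq,e']=\fn$ for all $e'\in O\cap\fn$. The element $e$ lies in $\overline O$, and we must show that it lies in $O$. This is clear if $e$ is regular, and more generally if $\dim\Ad K(e)\geq2\dim\fn$.

The subalgebra $\fq$ defines a grading $\fk=\bigoplus_{|i|\le c}\fk_i$ with $\fn=\bigoplus_{i>0}\fk_i$. Here $c\le4$ is the nilpotency class of $\fn$. It equals the sum of the coefficients of the omitted simple roots in the highest root. In particular,
\begin{equation}\label{nine}
(\ad x)^9=0\qquad\text{for all }x\in\overline O.
\end{equation}
We now use the list of distinguished orbits, see \cite[Chapter 8]{CM}.

\smallskip
\emph{Type $A$.} Every distinguished element is regular.

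\smallskip
\emph{Types $B$, $C$, $D$.} A Jordan block of size $m$ in the standard representation produces an adjoint block of size $2m-1$ in the symplectic case, and of size $2m-3$ in the orthogonal case. In the orthogonal case, blocks of size $6$ come in pairs, and a pair produces an adjoint block of size $11$. So \eqref{nine} forces all parts of the partitions of $O$ and of $e$ to be at most $5$.

The parts of a distinguished partition are distinct. They are even in the symplectic case and odd in the orthogonal case. Hence $e$ is regular, or its partition is $(4,2)$ in $\mathfrak{sp}_6$, $(5,3)$ in $\mathfrak{so}_8$, or $(5,3,1)$ in $\mathfrak{so}_9$. Each of these three is maximal, in the dominance order, among the admissible partitions with parts at most $5$. So $e\in O$.

\smallskip
\emph{Type $G_2$.} A Borel subalgebra has $c=5$, so $\dim\fn\le5$. Every distinguished orbit has dimension at least $10$.

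\smallskip
\emph{Type $F_4$.} The coefficients of the highest root are $2,3,4,2$. So either at most one simple root is omitted, or the two end roots are. In all these cases $\dim\fn\le20$. Every distinguished orbit has dimension at least $40$.

\smallskip
\emph{Types $E_6$, $E_7$, $E_8$.} The weighted Dynkin diagram of a distinguished orbit takes a value at least $10$ on the highest root. The minimum is attained by $E_6(a_3)$, $E_7(a_5)$ and $E_8(a_7)$. Thus $(\ad e)^{10}\neq0$, which contradicts \eqref{nine}. These types do not occur.\qed

\end{document}
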